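\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}_\nu}
\newcommand{\hyp}{{}_1F_1}

\begin{document}

\title[Wave functions of the Dirac-Coulomb operator]
{Uniform estimates for the wave functions of the Dirac-Coulomb operator:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the uniform estimates of Cacciafesta,
S\'er\'e and Zhang for the generalized eigenfunctions of the massless
Dirac-Coulomb operator in $3D$. A virial identity for the radial equation and
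one integration by parts take the place of the steepest-descent analysis. We
also shorten the passage from these bounds to angularly averaged Strichartz
estimates.
\end{abstract}
\keywords{Dirac-Coulomb equation; turning point; Pr\"ufer variables;
Strichartz estimates}
\subjclass[2020]{35Q41, 33C15}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for a massless Dirac particle in a
Coulomb field,
\begin{equation}\label{DC}
\begin{cases}
i\partial_tu=\D u,\qquad u:\R_t\times\R^3_x\to\mathbb{C}^4,\\
u(0,x)=u_0(x),
\end{cases}
\qquad \D=-i\alpha\cdot\nabla-\frac{\nu}{|x|},
\end{equation}
where $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ are the Dirac matrices and
$|\nu|\le1$. We always work with the distinguished self-adjoint extension of
$\D$ from $C_c^\infty(\R^3\setminus\{0\})$, for which we refer to \cite{ELS}.

The potential in \eqref{DC} scales like the derivative, and dispersion has
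been studied through the explicit diagonalization of $\D$ rather than by
perturbation. In this way Cacciafesta and S\'er\'e \cite{CS} obtained local
smoothing. Later Cacciafesta, S\'er\'e and Zhang \cite{CSZ}, following a scheme
from \cite{MZZ}, obtained Strichartz estimates. The core of \cite{CSZ} is a
bound on the generalized eigenfunctions which is uniform in the angular
momentum. Danesi \cite{Dan} carried that bound over to two dimensions and drew
further consequences from it, and the strategy was adapted to the massive
equation in \cite{CDS}.

The only proof of the bound that we know of is the original one. It applies the
method of steepest descent to an integral with two saddle points, which may
merge with each other or approach the branch points of the integrand. The main
sector splits accordingly into five subcases, and the contours have to be built
and controlled uniformly in each.

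Here we use the differential equation. Write $\psi_k$ for the eigenfunction,
$S=|\rho\psi_k(\rho)|^2$ for its radial density and $M=\int_0^\rho S$ for its
mass. Apart from a power series bound near the origin, the proof has three
steps:
\begin{enumerate}
\item Express $M$ exactly in terms of the amplitude and the angle of $\psi_k$;
\item Beyond the turning point $\rho+\nu=|k|$, show that
$M/\sqrt{(\rho+\nu)^2-k^2}$ is controlled by its limit at infinity, and deduce
a bound on $S$ all the way to the turning point;
\item Before the turning point, use $M>0$ to confine the angle, which forces
$S$ to decay exponentially as $\rho$ decreases.
\end{enumerate}
This gives \cite[Theorem 1.1]{CSZ} in full, critical charges $\nu=\pm1$
included.

\begin{theorem}\label{main}
Let $\nu\in[-1,1]$, $k\in\Z\setminus\{0\}$ and $\gamma=\sqrt{k^2-\nu^2}$. For
the generalized eigenfunction $\psi_k=(F_k,G_k)^{\mathrm T}$ defined in
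\eqref{def}, set
\[
j_{0,k}(\rho)=|\psi_k(\rho)|,\qquad
j_{1,k}(\rho)=|\psi_k'(\rho)-(\gamma-1)\rho^{-1}\psi_k(\rho)|.
\]
There are absolute constants $C,D>0$ such that, for all
$\rho\in\R\setminus\{0\}$,
\begin{equation}\label{mainest}
j_{0,k}+j_{1,k}\le C
\begin{cases}
(\min\{|\rho|/2,1\})^{\gamma-1}e^{-D|k|},&0<|\rho|\le\max\{|k|/2,2\},\\[2pt]
|k|^{-\frac34}\big(\big||k|-|\rho|\big|+|k|^{\frac13}\big)^{-\frac14},
&|k|/2\le|\rho|\le2|k|,\\[2pt]
|\rho|^{-1},&|\rho|\ge2|k|.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
No integral representation is used, and no estimate for Bessel or Airy
functions. The only asymptotic information we need on $\psi_k$ is the classical
limit of $S$ as $\rho\to\infty$ with $k$ and $\nu$ \emph{fixed}. The proof also
gives slightly more than \eqref{mainest}: Proposition \ref{density} has
explicit constants and shows Airy-type decay before the turning point.
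\end{remark}

\begin{remark}
The tools have a long history. Polar coordinates for solutions are due to
Pr\"ufer; see the appendix of \cite{Sch} for Dirac systems. The identity in
step (1) is of virial type, and for $\nu=0$ it amounts to Lommel's integral
\cite[\S5.11]{Wat}. The quotient in step (2) is the classical adiabatic
invariant, energy over frequency. Controlling solutions by the total variation
of a coefficient is familiar from Liouville--Green theory \cite[Chapter 6]{Olv}
and, for Dirac systems, from \cite{SY}. Related quadratic (Sonin) functions give
explicit bounds for Bessel functions, see \cite{Kra}.

Closest to step (2) is the work of Chung \cite[Section 2]{Chu} on the regular
Coulomb wave function. He divides a quadratic expression, which plays the role
of $M$, by what in our notation is $\rho+\nu\pm|k|$, and compares these monotone
quotients with their limits at infinity. His bound holds beyond the turning
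point and blows up there with exponent $-\frac12$. Dividing by the geometric
mean of the two factors, as we do, leads to the exponent $-\frac14$ required in
\eqref{mainest}.
\end{remark}

We also prove the application given in \cite[Theorem 1.2]{CSZ}. In polar
coordinates $x=r\omega$, the norm of $L^p_tL^q_{r^2dr}L^2_\omega$ is taken first
in $\omega\in\mathbb S^2$, then in $r>0$, and last in $t\in\R$.

\begin{theorem}[Strichartz estimates]\label{str}
Suppose that $|\nu|<\frac{\sqrt{15}}4$ and
\begin{equation}\label{range}
2\le p\le\infty,\qquad 4<q<\frac3{1-\sqrt{1-\nu^2}},\qquad
s=\frac32-\frac1p-\frac3q,
\end{equation}
the upper bound on $q$ being $\infty$ when $\nu=0$. Then, for all
$u_0\in\dot H^s$,
\[
\|e^{-it\D}u_0\|_{L^p_tL^q_{r^2dr}L^2_\omega}\le C_{\nu,p,q}\|u_0\|_{\dot H^s}.
\]
\end{theorem}

\begin{remark}
As in \cite{MZZ,CSZ}, we use the Sobolev embedding on dyadic intervals in $r$.
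The Hausdorff--Young inequality in time then treats all $p$ at once, with no
decomposition in frequency. A larger set of pairs $(p,q)$, with
$\||\D|^su_0\|_{L^2}$ on the right-hand side, is obtained in \cite{Dan}.
\end{remark}

Section \ref{prel} contains the definitions, the virial identity and the
spectral background. Theorem \ref{main} is proved in section \ref{proofmain},
which depends only on subsections \ref{eig} and \ref{vir}. Theorem \ref{str} is
proved in section \ref{proofstr}.

\section{Preliminaries}\label{prel}

\subsection{The generalized eigenfunctions}\label{eig}

Let $\hyp(a,b,z)=\sum_{n\ge0}\frac{(a)_n}{(b)_n}\frac{z^n}{n!}$, with $b>0$. We
quote two textbook facts \cite[13.1.27 and 13.5.1]{AS}. The first is Kummer's
transformation
\begin{equation}\label{kummer}
\hyp(a,b,z)=e^z\,\hyp(b-a,b,-z).
\end{equation}
The second is that, for fixed $a,b$ and $z\to\infty$ on the imaginary axis,
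\begin{equation}\label{large}
\hyp(a,b,z)=\frac{\Gamma(b)}{\Gamma(b-a)}(-z)^{-a}\big(1+O(|z|^{-1})\big)
+O\big(|z|^{\operatorname{Re}a-b}\big),
\end{equation}
with the principal branch of the power.

From now on $a=\gamma-i\nu$ and $b=2\gamma+1$. Since $|a|=|k|$, there is a real
$\xi$ with $e^{-2i\xi}=a/k$. As in \cite{CSZ}, the real functions $F_k,G_k$ are
defined for $\rho\ne0$ by
\begin{equation}\label{def}
(G_k+iF_k)(\rho)=Ne^{i\xi}|2\rho|^{\gamma-1}h(\rho),
\end{equation}
where
\[
N=\frac{\sqrt2\,e^{\pi\nu/2}|\Gamma(\gamma+1+i\nu)|}{\Gamma(2\gamma+1)},
\qquad h(\rho)=e^{i\rho}\,\hyp(a,b,-2i\rho).
\]
Consequently
\begin{equation}\label{jh}
j_{0,k}=N|2\rho|^{\gamma-1}|h|,\qquad j_{1,k}=N|2\rho|^{\gamma-1}|h'|.
\end{equation}
These expressions do not depend on the sign of $k$. Moreover, the substitution
$(\nu,\rho)\to(-\nu,-\rho)$ conjugates $h$ and multiplies $N$ by
$e^{-\pi\nu}\in[e^{-\pi},e^\pi]$. It therefore suffices to prove Theorem
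\ref{main} for $k\ge1$ and $\rho>0$.

\subsection{The radial equation and a virial identity}\label{vir}

For $k\ge1$ and $\rho>0$ we set
\[
y=\rho+\nu,\qquad w=\rho\,(G_k+iF_k),\qquad S=|w|^2,\qquad
M(\rho)=\int_0^\rho S(r)\,dr.
\]
Note that $w$ is a positive multiple of $e^{i\xi}\rho^\gamma h$, so $S$ is
bounded near $0$.

\begin{lemma}\label{odelemma}
We have $\lim_{\rho\to\infty}S(\rho)=\frac12$, and $w$ solves the radial Dirac
equation
\begin{equation}\label{ode}
\rho w'=iyw+k\overline w.
\end{equation}
\end{lemma}

\begin{proof}
The limit follows from \eqref{large}, because $b-a=\gamma+1+i\nu$ and
$|(2i\rho)^{-a}|=(2\rho)^{-\gamma}e^{-\pi\nu/2}$.

Since $b-\overline a=a+1$, formula \eqref{kummer} gives
$\overline h=e^{i\rho}\,\hyp(a+1,b,-2i\rho)$. Differentiating the series for $h$
and using $n(a)_n=a\big((a+1)_n-(a)_n\big)$, we get
$\rho h'=i\rho h+a(\overline h-h)$. Hence
$\rho w'=(\gamma+i\rho-a)w+ae^{2i\xi}\,\overline w$, which is \eqref{ode}.
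\end{proof}

As a nontrivial solution of a real-linear equation, $w$ has no zeros in
$(0,\infty)$. We may thus write $w^2=Se^{i\theta}$ with $\theta$ smooth and
real. As $\rho\to0$ we have $e^{i\theta}\to e^{2i\xi}=(\gamma+i\nu)/k$, so we
can arrange that $\theta(0+)=\arcsin(\nu/k)$. Dividing \eqref{ode} by $w$ and
taking real and imaginary parts yields
\begin{equation}\label{prufer}
\rho S'=2kS\cos\theta,\qquad \rho\theta'=2(y-k\sin\theta).
\end{equation}

\begin{lemma}\label{virlemma}
For all $\rho>0$,
\begin{equation}\label{virial}
M=S\,(y-k\sin\theta).
\end{equation}
In particular, $k\sin\theta<y$ and $\theta$ is increasing.
\end{lemma}

\begin{proof}
Both sides tend to $0$ as $\rho\to0$. The derivative of the right-hand side is
$S+S'(y-k\sin\theta)-kS\theta'\cos\theta$, and the last two terms cancel by
\eqref{prufer}. The final assertions follow from $M>0$ and \eqref{prufer}.
\end{proof}

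\subsection{Partial waves and the spectral representation}

This subsection is needed only for Theorem \ref{str}, and we assume $|\nu|<1$.
Expansion in spinor spherical harmonics \cite[Section 4.6]{Tha} assigns to
$f\in L^2(\R^3,\mathbb C^4)$ radial components
$f_{k,m}\in L^2(r^2dr;\mathbb C^2)$. Here $k\in\Z\setminus\{0\}$, the index $m$
takes $2|k|$ values, and
\begin{equation}\label{orth}
\|f(r\,\cdot)\|_{L^2_\omega}^2=\sum_{k,m}|f_{k,m}(r)|^2.
\end{equation}
We use the eigenfunction expansion of $\D$, or relativistic Hankel transform, in
the following form.

\begin{proposition}[{\cite[Section 2.2]{CS}}]\label{hankel}
For each $f\in L^2$ there are scalar functions $g_{k,m}\in L^2(\R,E^2dE)$ such
that, for every bounded Borel function $\chi$,
\begin{gather*}
(\chi(\D)f)_{k,m}(r)=\int_\R\chi(E)\,\psi_k(Er)\,g_{k,m}(E)\,E^2dE,\\
\|\chi(\D)f\|_{L^2}^2\simeq\sum_{k,m}\int_\R|\chi(E)g_{k,m}(E)|^2E^2dE.
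\end{gather*}
The first integral converges in $L^2(r^2dr)$, and the constants implicit in
$\simeq$ are absolute.
\end{proposition}

We write an equivalence of norms in order not to track the normalizing factors
for $E>0$ and $E<0$, which do not depend on $k$. We also need to compare $|\D|^s$
with ordinary derivatives, including for the values $s>1$ allowed by
\eqref{range}.

\begin{lemma}\label{norms}
If $0\le s<\frac32$ and $f\in H^s$, then
$\||\D|^sf\|_{L^2}\le C_s\|f\|_{\dot H^s}$.
\end{lemma}

\begin{proof}
A special case of the Stein--Weiss inequality \cite{SW} in $\R^3$ reads
\[
\big\||\zeta|^{s-1}\big(|\zeta|^{-2}*\hat f\,\big)\big\|_{L^2}
\le C_s\big\||\zeta|^s\hat f\,\big\|_{L^2},\qquad -\tfrac12<s<\tfrac32.
\]
The Fourier transform of $|x|^{-1}$ is a multiple of $|\zeta|^{-2}$, so
\begin{equation}\label{onederiv}
\|\D f\|_{\dot H^{s-1}}\le C_s\|f\|_{\dot H^s},\qquad 1\le s<\tfrac32.
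\end{equation}
Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, the domain of $\D$
contains $H^1$ and the lemma holds for $s=1$. It follows for $0\le s\le1$ by the
operator monotonicity of $t\mapsto t^s$. For $1<s<\frac32$, apply the case $s-1$
to $\D f$ and use \eqref{onederiv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section $k\ge1$, $\rho>0$, and $C$ denotes absolute constants. We
measure the distance to the turning point $y=k$ by
\[
\tau=k^{-1/3}(y-k),
\]
and we let $\rho_0$ and $\rho_1$ be the values of $\rho$ at which $\tau=0$ and
$\tau=1$. The next three subsections prove the following bounds.

\begin{proposition}\label{density}
For $\rho\ge2$,
\[
S\le
\begin{cases}
2\sqrt{(y+k)/(y-k)},&\tau\ge1,\\[2pt]
19\,k^{1/3},&0\le\tau\le1,\\[2pt]
19\,k^{1/3}\exp\big(-\frac23|\tau|^{3/2}\big),&\tau\le0.
\end{cases}
\]
\end{proposition}

\subsection{The sector $\tau\ge1$}

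For $y>k$ set
\[
\mu=\sqrt{y^2-k^2},\qquad A=\frac M\mu,\qquad P=S\cos\theta,\qquad
\phi=\frac{k\rho}{2\mu^3}.
\]
By Cauchy--Schwarz, $\mu|\cos\theta|+k\sin\theta\le y$. In view of
\eqref{virial}, this says that
\begin{equation}\label{PA}
|P|\le A\qquad\text{for }y>k.
\end{equation}
From \eqref{prufer} and \eqref{virial} we compute
\begin{align*}
\rho P'&=2kS\cos^2\theta-2S\sin\theta\,(y-k\sin\theta)=2S(k-y\sin\theta),\\
\mu^3A'&=\mu^2S-yM=-kS(k-y\sin\theta).
\end{align*}
Therefore
\begin{equation}\label{adiab}
A'=-\phi P'.
\end{equation}
Since $\nu\le k$, the function
$\phi=\frac k2\cdot\frac{y-\nu}{y-k}\cdot\frac1{(y+k)\mu}$ is decreasing. Since
$\rho\le y+k$, it satisfies
\[
\phi\le\frac{k}{2(y-k)^{3/2}(y+k)^{1/2}}\le(2\tau)^{-3/2}.
\]
By Lemma \ref{odelemma} and \eqref{virial}, $A\to\frac12$ at infinity, so
$B=\sup_{\rho\ge\rho_1}A$ is finite. Integrating \eqref{adiab} by parts and
using \eqref{PA}, we find for $\rho\ge\rho_1$
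\[
A(\rho)=\frac12-\phi(\rho)P(\rho)-\int_\rho^\infty\phi'P\,dr
\le\frac12+2\phi(\rho)B\le\frac12+\frac B{\sqrt2}.
\]
Taking the supremum gives $B\le(2-\sqrt2)^{-1}<2$. Together with
\eqref{virial}, this shows that
\begin{equation}\label{outer}
(y-k)S\le M\le2\sqrt{y^2-k^2}\qquad\text{for }\tau\ge1,
\end{equation}
which contains the first bound of Proposition \ref{density}.

\subsection{The sector $0\le\tau\le1$}

At $\rho_1$ we have $y-k=k^{1/3}$ and $y+k\le3k$, so \eqref{outer} gives
\[
M(\rho_1)\le2\sqrt3\,k^{2/3},\qquad S(\rho_1)\le2\sqrt3\,k^{1/3}.
\]
If $0<\tau\le1$ and $\rho\ge2$, then $k\le y\le\frac32\rho$ and
$\mu\ge\sqrt{2\tau}\,k^{2/3}$. As $M$ is increasing, \eqref{prufer} and
\eqref{PA} imply
\[
|S'|=\frac{2k}\rho|P|\le\frac{3M(\rho_1)}\mu\le\frac{3\sqrt6}{\sqrt\tau}.
\]
This is integrable up to $\tau=0$. Integrating from $\rho$ to $\rho_1$, with
$d\rho=k^{1/3}d\tau$, we obtain $S\le(2\sqrt3+6\sqrt6)k^{1/3}\le19k^{1/3}$.

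\subsection{The sector $\tau\le0$}

There is nothing to prove unless $\rho_0=k-\nu\ge2$, in which case
$\theta(0+)\in[-\frac\pi2,\frac\pi2)$. By Lemma \ref{virlemma}, on $(0,\rho_0]$
the angle $\theta$ increases and $k\sin\theta<y\le k$. So $\theta$ cannot reach
$\frac\pi2$, and on this interval
\[
\cos\theta\ge0,\qquad \nu\le k\sin\theta\le y.
\]
For $2\le\rho\le\rho_0$ we have $y\ge|\nu|$, and hence
$k\cos\theta\ge\sqrt{k^2-y^2}\ge k^{2/3}|\tau|^{1/2}$. Since also $\rho\le2k$,
\[
\frac d{d\tau}\log S=k^{1/3}\,\frac{2k\cos\theta}\rho\ge|\tau|^{1/2}.
\]
We integrate up to $\tau=0$, where $S\le19k^{1/3}$ by the previous subsection.
This completes the proof of Proposition \ref{density}.

\subsection{Conclusion of the proof}

\emph{Case $0<\rho\le2$.} Since $|a|=k\le\gamma+1\le b$, we have
$|(a)_n|\le(b)_n$. Thus $\hyp(a,b,z)$ and its derivative are bounded by
$e^{|z|}$, and $|h|+|h'|\le4e^4$. By the duplication formula,
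\[
N\le C\,\frac{\Gamma(\gamma+1)}{\Gamma(2\gamma+1)}
=\frac{C\sqrt\pi\;4^{-\gamma}}{\Gamma(\gamma+\frac12)}.
\]
As $e^t/\Gamma(t)$ is bounded for $t\ge\frac12$, formula \eqref{jh} gives
$j_{0,k}+j_{1,k}\le C(\rho/2)^{\gamma-1}e^{-k}$, the first line of
\eqref{mainest}. The other two lines apply here only if $k\le4$ and
$\rho\ge\frac12$, and then all three right-hand sides are comparable to $1$.

\medskip

\emph{Case $\rho>2$.} We have $j_{0,k}=|w|/\rho$ and
$j_{1,k}=|\rho w'-\gamma w|/\rho^2$, so by \eqref{ode}
\begin{equation}\label{jS}
j_{0,k}+j_{1,k}\le\Big(3+\frac{2k}\rho\Big)\frac{\sqrt S}\rho.
\end{equation}
If $\rho\le k/2$, then $k\ge4$ and $k-y\ge k/4$, so that $\tau<0$ and
$|\tau|^{3/2}\ge k/8$. Proposition \ref{density} gives
$S\le19k^{1/3}e^{-k/12}$, and the first line of \eqref{mainest} follows with
$D=\frac1{25}$.

If $\rho\ge k/2$, put $d=|\rho-k|+k^{1/3}$ and note that
$d\le k^{1/3}(|\tau|+2)$. For $\tau\ge1$ this implies $d\le3(y-k)$. For
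$\tau\le1$, Proposition \ref{density} gives
$S\le Ck^{1/3}(|\tau|+2)^{-1/2}\le C(k/d)^{1/2}$. In both cases
$S\le C((\rho+k)/d)^{1/2}$, and \eqref{jS} yields
\[
j_{0,k}+j_{1,k}\le\frac C\rho
\left(\frac{\rho+k}{|\rho-k|+k^{1/3}}\right)^{1/4}.
\]
This is the second line of \eqref{mainest} when $\rho\le2k$, and the third when
$\rho\ge2k$. \qed

\section{Strichartz estimates}\label{proofstr}

Fix $\nu,p,q,s$ as in Theorem \ref{str}. Constants may now depend on these
parameters, but not on $k$ or $m$. We set
\[
\gamma_1=\sqrt{1-\nu^2},\qquad \sigma=\frac12-\frac1q,\qquad
\delta=\min\Big\{\gamma_1-1+\frac3q,\ \frac12-\frac2q\Big\}.
\]
The condition on $q$ in \eqref{range} says that $\delta>0$.

\subsection{A Sobolev bound for the eigenfunctions}

\begin{proposition}\label{sob}
Let $K(\lambda)=\min\{|\lambda|,|\lambda|^{-1}\}^\delta$. For all
$\lambda\in\R\setminus\{0\}$,
\[
|\lambda|^{3/q}\,\|\psi_k(\lambda\,\cdot)\|_{H^\sigma(1,2)}\le CK(\lambda).
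\]
\end{proposition}

\begin{proof}
We use Theorem \ref{main} together with
$|\psi_k'|\le j_{1,k}+|k/\rho|\,j_{0,k}$. In the first line of \eqref{mainest},
powers of $|k|$ are absorbed by $e^{-D|k|}$.

For $|\lambda|\le1$, that line and $\gamma\ge\gamma_1$ give
$\|\psi_k(\lambda\,\cdot)\|_{H^1(1,2)}\le C|\lambda|^{\gamma_1-1}$, which
suffices. For $|\lambda|\ge1$ and $1<r<2$, each of the three lines implies
\[
|\psi_k(\lambda r)|+|\psi_k'(\lambda r)|
\le C|\lambda|^{-1}\Big(1+\big|r-|k/\lambda|\big|^{-1/4}\Big).
\]
The last factor is bounded in $L^2(1,2)$, uniformly in $k$ and $\lambda$. Hence
$\psi_k(\lambda\,\cdot)$ is $O(|\lambda|^{-1})$ in $L^2(1,2)$ and $O(1)$ in
$H^1(1,2)$. By interpolation it is $O(|\lambda|^{\sigma-1})$ in $H^\sigma(1,2)$,
and $\frac3q+\sigma-1=\frac2q-\frac12\le-\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{str}}

Assume first that the spectral support of $u_0\in L^2$ for $\D$ is a compact
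subset of $\R\setminus\{0\}$. By Proposition \ref{hankel}, the components of
$u=e^{-it\D}u_0$ are
\[
u_{k,m}(t,r)=\int_\R e^{-itE}\psi_k(Er)g_{k,m}(E)E^2dE.
\]
Let $R\in2^\Z$. We apply the embedding $H^\sigma(1,2)\subset L^q(1,2)$, then the
Hausdorff--Young inequality for functions with values in the Hilbert space
$H^\sigma(1,2)$, and then Proposition \ref{sob}:
\begin{align*}
\|u_{k,m}\|_{L^p_tL^q_{r^2dr}(R,2R)}
&\le CR^{3/q}\|u_{k,m}(t,R\,\cdot)\|_{L^p_tH^\sigma(1,2)}\\
&\le C\big\|K(RE)\,|E|^{2-3/q}g_{k,m}\big\|_{L^{p'}(dE)}\\
&=C\big\|K(RE)\,|E|^{s+3/2}g_{k,m}\big\|_{L^{p'}(dE/|E|)}.
\end{align*}
The function $K(RE)^{1/2}$ lies in $L^2\cap L^\infty(dE/|E|)$, with norms
independent of $R$. Since $1\le p'\le2$, H\"older's inequality gives
\[
\|u_{k,m}\|_{L^p_tL^q_{r^2dr}(R,2R)}^2
\le C\int_\R K(RE)\,|E|^{2s}|g_{k,m}(E)|^2E^2dE.
\]
We now use \eqref{orth}, the triangle inequality in $L^{p/2}_tL^{q/2}_{r^2dr}$
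and the bound $\sum_{R\in2^\Z}K(RE)\le C$, and obtain
\[
\|u\|_{L^p_tL^q_{r^2dr}L^2_\omega}^2
\le\sum_{k,m}\sum_{R\in2^\Z}\|u_{k,m}\|_{L^p_tL^q_{r^2dr}(R,2R)}^2
\le C\big\||\D|^su_0\big\|_{L^2}^2.
\]
By spectral truncation this extends to the whole domain of $|\D|^s$. Since
$0<s<\frac32$, Lemma \ref{norms} gives the theorem for $u_0\in H^s$, and the flow
and the estimate extend to $\dot H^s$ by density. \qed

\end{document}
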